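# The complete constraints on the marginal likelihoods of finite mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nobile (2004) showed that the marginal likelihoods of mixtures with different numbers $k$ of components satisfy linear inequalities, provided the Dirichlet parameters of the weights do not depend on $k$. We extend his representation theorem to a class of priors that do depend on $k$, including the Dirichlet$(\alpha/k,\dots,\alpha/k)$ prior. We also prove the converse: the representation describes exactly which marginal likelihoods can occur. We then answer the question he left open about partially equivalent components. Finally, we determine how many components the posterior can resolve with the most favourable data. The threshold is of order $n^{\alpha/(1+\alpha)}$ for Dirichlet parameter $\alpha$, and is $\alpha\log n/\log\log n$ for parameter $\alpha/k$.

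## 1. Setting and previous results

Fix the sample size $n$, and compare the mixtures with $k=1,\dots,K$ components. Component $j$ belongs to a class $\chi(j)\in\{1,\dots,M\}$. Components of the same class are *equivalent*: they have the same parametric family and the same parameter prior. Neither depends on $k$, which is Nobile's Assumption A.2.

As in Richardson and Green (1997), the component parameters are independent given a shared hyperparameter $\phi$, whose law does not depend on $k$. A constant $\phi$ gives Nobile's model. We assume that every allocation of the observations has positive, finite marginal likelihood.

Given $k$, the weights are independent of the component parameters and are Dirichlet with parameters
$$\alpha_{jk}=a_{\chi(j)}/t_k,\qquad a_m>0,\quad t_k>0.$$
Nobile's Assumption A.1 is the case $t_k\equiv1$. With one class we write $\alpha_k=\alpha/t_k$. The prior is then called *static* if $\alpha_k=\alpha$ and *dynamic* if $\alpha_k=\alpha/k$.

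Let $f_k$ be the marginal likelihood of the $k$-component model. Put
$$A_k=\sum_{j\le k}a_{\chi(j)},\qquad F_k=f_k\prod_{l=0}^{n-1}(A_k+lt_k),\qquad F_0=0.$$
Given $n,\chi,a,t$, call $(f_1,\dots,f_K)$, or the corresponding vector $F$, *attainable* if it arises from some component families, parameter priors and data.

Let $c_m(k)$ be the number of components of class $m$ among the first $k$. For vectors of nonnegative integers, inequalities are coordinatewise, $|h|=\sum_m h_m$, and $\binom ch=\prod_m\binom{c_m}{h_m}$. Unit vectors are denoted by $e_m$ and forward differences by $\Delta$. Set
$$\mathcal H=\{h:\ h\le c(K),\ 1\le |h|\le n\}.$$

**Previous results.** The main theorem of Nobile (2004, Theorem 3.2) states that if $t_k\equiv1$, then
$$F_k=\sum_{h\in\mathcal H}w_h\binom{c(k)}h,\qquad w_h>0. \tag{1}$$
Here $w_h$ is a positive multiple of his $f_h^\dagger$. To obtain this form, note that his $\gamma_h^r$ equals $\binom{c(r)}h-\binom{c(r-1)}h$, so his sum (24) telescopes.

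For one class he inverted (1), obtaining $\Delta^jF_0>0$ for $1\le j\le n$, and deduced upper bounds on the posterior of $k$. Nobile (2005) used these results for computation and prior choice. For general classes he obtained only $F_k>F_{k-1}$. After his Corollary 3.1 he left open whether the system can be solved for a finer function of the $f_h^\dagger$.

The static case rests on the Gibbs product form of the partition law (Gnedin and Pitman 2006; Miller and Harrison 2018). The dynamic prior was studied by McCullagh and Yang (2008), who argued that data seldom say much about $k$. Frühwirth-Schnatter, Malsiner-Walli and Grün (2021) gave the partition law for arbitrary $\alpha_k$ and showed that only the static prior is of Gibbs type. When $\alpha_k$ varies, Nobile's Condition C.2 fails, and grouping allocations leaves one term for each partition of the integer $n$.

I know of no earlier analogue of (1) for such priors, no converse to (1), and no answer to Nobile's question.

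## 2. Results

For $h\in\mathcal H$, let $\mathcal S_h$ be the multiset containing $h_m$ copies of $l/a_m$ for every class $m$ and integer $l\ge0$. Let $\ell^h_1\le\dots\le\ell^h_n$ be its $n$ smallest elements, and define
$$P_h(k)=\binom{c(k)}h\prod_{i=1}^n(1+\ell_i^h t_k).$$

We replace Assumption A.1 by the following weaker hypothesis.

**(H)** There is a function $T\ge0$ on $\{h\le c(K):|h|\ge2\}$ such that $t_k=T(c(k))$ for $2\le k\le K$, and all mixed differences $\Delta^\delta T(h)$ with $h+\delta\le c(K)$ are nonnegative.

Hypothesis (H) holds with an affine $T$ for $t_k=1$, for $t_k=k$ and for $t_k=A_k$. If no two components are equivalent, it holds with an affine $T$ for every nondecreasing sequence $t_k$. It also holds for $t_k=k^2$ and $t_k=2^k$.

**Theorem 1 (main theorem).** *Assume (H), and assume that $K\le n$ or that $T$ is affine. Then $F$ is attainable if and only if there are numbers $w_h>0$ such that*
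$$F_k=\sum_{h\in\mathcal H}w_hP_h(k),\qquad 1\le k\le K. \tag{2}$$

When $t_k\equiv1$, the product in $P_h$ does not depend on $k$, and the "only if" half is Nobile's theorem.

The shared hyperparameter is used only to make the attainable set convex. With constant $\phi$, the closed convex hull of that set is unchanged, and so are the valid linear inequalities. A particular component family may obey further nonlinear constraints, which we do not describe.

### Equivalent components

With one class, define for $1\le h\le n$
$$\beta_{kh}=\binom kh\prod_{i=0}^{n-1}\frac{\alpha_k+\lfloor i/h\rfloor}{k\alpha_k+i}.$$
Then $h!\,\beta_{kh}$ is the prior probability, given $k$, of any one *balanced* partition into $h$ blocks, meaning one whose block sizes differ by at most one. For $k\le n$ define recursively
$$g_k=\frac1{\beta_{kk}}\Big(f_k-\sum_{h<k}\beta_{kh}g_h\Big).$$
For the static prior, $\beta_{kk}g_k$ is Nobile's $f_k^\dagger$. For $K\le n$, consider the property

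**(P)** $(f_1,\dots,f_K)$ is attainable if and only if $g_1,\dots,g_K>0$.

**Theorem 2.** *Suppose there is one class.*

*(a) If $\Delta^jt_2\ge0$ for $1\le j\le K-2$, then (P) holds for all $n\ge K$ and all $\alpha>0$. Conversely, these conditions on $t$ are necessary if (P) holds for all $\alpha>0$ at one sample size $n\ge\max(K,4)$.*

*(b) If $\alpha_2>\dots>\alpha_K$, then (P) holds for all sufficiently large $n$.*

*(c) Let $t_k$ be affine and nondecreasing, as for the static and dynamic priors. Then $f_k=\sum_{h\le n}\beta_{kh}g_h$ for every $k\ge1$. For a proper prior $\pi$ on the number of components with $\pi(k)>0$,*
$$U_{n,k}:=\sup\pi(k\mid x)=\max_{h\le\min(k,n)}\frac{\pi(k)\beta_{kh}}{\sum_{j\ge h}\pi(j)\beta_{jh}}. \tag{3}$$
*The supremum is over all component models and data. It is unchanged if the model is fixed to have $N(\theta,1)$ components with a given centred normal prior on $\theta$, and only the data vary.*

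Part (a) shows that, for one class, (H) cannot be weakened if the conclusion is to hold at every scale $\alpha$.

### Nobile's question

Let $t_k\equiv1$, and let $r_{m,0}<r_{m,1}<\cdots$ be the components of class $m$ up to $K$. Put
$$G_m(i)=F_{r_{m,i}}-F_{r_{m,i}-1},\qquad \nu_{m'm}(i)=c_{m'}(r_{m,i}).$$
Nobile's general inequalities say that $G_m(i)>0$.

Call the class sequence *regular* if $\Delta^j\nu_{m'm}(0)\ge0$ for all $m'\ne m$ and $0\le j<c_m(K)$. Sequences in which each class is an interval are regular, and so are the cyclic sequences $1,\dots,M,1,\dots,M,\dots$. The sequence $1,2,1,1$ is not.

**Theorem 3.** *Let $t_k\equiv1$ and $n\ge2$.*

*(a) Every attainable $F$ satisfies $0<G_m(0)<G_m(1)<\cdots$ for every class $m$.*

*(b) Suppose $n\ge\max_m c_m(K)$. The closure of the attainable set can be defined by $K$ linear inequalities if and only if the class sequence is regular. In that case $F$ is attainable if and only if*
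$$\Delta^jG_m(0)>0\quad\text{for all $m$ and all } 0\le j<c_m(K).$$

*(c) For every $d\ge2$ there is a class sequence of length $K\le9d^4$ such that, for all $n\ge d$, every linear description of that closure needs at least $1.5^d$ inequalities, even if auxiliary variables and equations are allowed.*

*(d) Given $\chi$, $n$ and rational numbers $y_k$, it is coNP-complete to decide whether $\sum_k y_kF_k\ge0$ for all attainable $F$. This remains true when $n=K$.*

Thus a finer triangular system exists as soon as two components are equivalent. Under the sample size condition in (b), a complete triangular system exists exactly for regular sequences. In general there is no complete linear system of polynomial size.

### How many components can be resolved

Put $\Psi(\mu)=\max_{d\in\{0,1,\dots\}}e^{-\mu}\mu^d/d!$, with $\Psi(0)=1$ and $\Psi(\infty)=0$.

**Theorem 4.** *Suppose there is one class, and let $\pi$ be a fixed proper prior that is positive everywhere.*

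*(a) For the dynamic prior and fixed $k$, as $n\to\infty$,*
$$1-U_{n,k}\sim\frac{(k+1)\pi(k+1)}{\pi(k)}\left(\frac{\Gamma(\alpha/k)}{\Gamma(\alpha/(k+1))}\right)^{k}\Big(\frac nk\Big)^{-\alpha/(k+1)}.$$

*(b) Suppose $\pi(j+1)/\pi(j)\to q>0$, and let $k=k_n\to\infty$. Put*
$$\mu_n=qk\Big(\frac{\alpha k}{n+\alpha k}\Big)^{\alpha}\quad\text{(static)},\qquad \mu_n=\frac{qk}{e}\,n^{-\alpha/k}\quad\text{(dynamic)}.$$
*If $\mu_n\to\mu\in[0,\infty]$, then $U_{n,k}\to\Psi(\mu)$.*

For the static prior, the largest possible posterior probability therefore falls from 1 to 0 at $k\asymp n^{\alpha/(1+\alpha)}$. For the dynamic prior, it tends to 1 if $k\le(1-\epsilon)\alpha\log n/\log\log n$ and to 0 if $k\ge(1+\epsilon)\alpha\log n/\log\log n$.

## 3. The attainable set

This section makes no assumption on the positive sequence $t$. For $\ell\in[0,\infty)^n$ write
$$Q_{h,\ell}(k)=\binom{c(k)}h\prod_{i=1}^n(1+\ell_it_k).$$

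A *coloured partition* $\Pi$ is a partition of $\{1,\dots,n\}$ with a class attached to each block. Its *pattern* $h$ counts the blocks of each class, and we consider only patterns in $\mathcal H$. Write $a_B=a_m$ if the block $B$ has class $m$. Let $\ell(\Pi)$ list, in nondecreasing order, the $n$ numbers $l/a_B$ with $B\in\Pi$ and $0\le l<|B|$.

Put $Q_\Pi=Q_{h,\ell(\Pi)}$, and let $\mathcal C\subset\mathbb R^K$ be the cone generated by the $Q_\Pi$.

We use two standard facts (Rockafellar 1970, Theorems 6.3 and 6.6). A convex set contains the relative interior of its closure. The relative interior of a finitely generated cone consists of the strictly positive combinations of any given finite generating family.

**Proposition 5.** *The attainable set is the relative interior of $\mathcal C$. The vectors attainable with constant $\phi$ have closed convex hull $\mathcal C$.*

*Proof.* Exactly $\binom{c(k)}h\prod_m h_m!$ allocations to $k$ components induce a given $\Pi$. They all have the same marginal likelihood $L(\Pi)>0$, which does not depend on $k$. By the Dirichlet integral, each has prior probability
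$$\prod_{B\in\Pi}\prod_{l=0}^{|B|-1}(a_B+lt_k)\Big/\prod_{l=0}^{n-1}(A_k+lt_k).$$
Hence
$$F=\sum_\Pi\gamma_\Pi L(\Pi)Q_\Pi,\qquad \gamma_\Pi=\prod_m h_m!\prod_{B\in\Pi}a_B^{|B|}.$$
So every attainable vector lies in the relative interior of $\mathcal C$.

For the converse, take the real data $x_i=i$. Any $n$ positive numbers are the values at these points of a positive probability density. Fix $\Pi$ and small $\varepsilon,\eta>0$. Let the prior of class $m$ put mass $\varepsilon$ on a parameter $\theta_B$ for each block $B\in\Pi$ of class $m$, and the remaining mass on a parameter $\theta_0$. Choose densities with
$$p(x_i\mid\theta_B)=\eta+\varepsilon^{-1/|B|}\mathbf 1\{i\in B\},\qquad p(x_i\mid\theta_0)=\eta.$$

As $\eta\to0$, the marginal likelihood of a nonempty set $S$ of observations in class $m$ tends to $\sum_B\varepsilon^{1-|S|/|B|}$, where the sum is over blocks $B\supseteq S$ of class $m$. As $\varepsilon\to0$, this tends to 1 if $S$ is a block of class $m$, and to 0 otherwise. Thus $L(\Pi')\to\mathbf 1\{\Pi'=\Pi\}$ and $F\to\gamma_\Pi Q_\Pi$. Multiplying all the prescribed density values by a constant rescales $F$. This proves the second assertion.

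Given finitely many such models, take the disjoint union of their parameter sets and let $\phi$ select which model's priors are used. This realises every convex combination of their vectors $F$. The attainable set therefore contains a convex set with closure $\mathcal C$, and so contains the relative interior of $\mathcal C$. ∎

The next lemma gives sharpness within a single standard model.

**Lemma 6.** *Take $N(\theta,1)$ components with $\theta\sim N(0,1/\kappa)$, where $\kappa>0$ is fixed. For every partition $\Pi$ there is a sequence of data sets along which $L(\Pi')/L(\Pi)\to0$ for all $\Pi'\ne\Pi$.*

*Proof.* Up to a factor that does not depend on $\Pi'$,
$$L(\Pi')=e^{V_x(\Pi')/2}\prod_{B\in\Pi'}(1+|B|/\kappa)^{-1/2},\qquad V_x(\Pi')=\sum_{B\in\Pi'}\frac{(\sum_{i\in B}x_i)^2}{|B|+\kappa}.$$
It suffices to find $x$ for which $\Pi$ is the unique maximiser of $V_x$, and then to multiply $x$ by a factor tending to infinity.

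We use induction on the number of blocks, starting from the empty partition. Choose a block $B^*\in\Pi$ and put $x_i=R$ on $B^*$. On the other indices use the values given by the induction hypothesis. As $R\to\infty$,
$$\frac{V_x(\Pi')}{R^2}\to\sum_{B\in\Pi'}\frac{|B\cap B^*|^2}{|B|+\kappa}\le\frac{|B^*|^2}{|B^*|+\kappa}.$$
The inequality holds because $b/(b+\kappa)$ is strictly increasing in $b$, and equality holds exactly when $B^*\in\Pi'$. For large $R$, every maximiser therefore has $B^*$ as a block. The induction hypothesis determines its other blocks. ∎

## 4. Proof of Theorem 1

By Proposition 5, it suffices to show that the $P_h$ generate $\mathcal C$.

The idea is to exchange an unbalanced partition for a more balanced one, plus partitions with more blocks, using coefficients that do not depend on $k$. For example, take $n=4$ and $\alpha_k=1/k$, and let $p_k$ denote the probability of one partition with the indicated block sizes. Then
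$$p_k(3,1)=\tfrac53\,p_k(2,2)+\tfrac13\,p_k(2,1,1)\qquad\text{for all }k.$$

**Step 1: each $P_h$ is one of the $Q_\Pi$.** The multiset $\mathcal S_h$ is the union of $|h|$ strictly increasing sequences, each starting at 0. Since $n\ge|h|$, its $n$ smallest elements form a nonempty initial segment of each sequence, however ties are broken. Taking the lengths of these segments as block sizes gives a coloured partition with $\ell(\Pi)=\ell^h$. (This is Adams's apportionment rule; see Balinski and Young 1982.)

**Step 2: admissible pairs.** Call $(h,\ell)$ *admissible* if

- $h\in\mathcal H$ and $|h|\ge2$;
- $\ell_i\ge\ell^h_i$ for every $i$;
- in the case $K>n$, at least $|h|$ entries of $\ell$ are zero.

The vector $\ell$ need not be sorted.

If $\Pi$ has one block, then $Q_\Pi=P_h$. Otherwise $(h,\ell(\Pi))$ is admissible, because $\ell(\Pi)$ is a sorted list of $n$ elements of $\mathcal S_h$ and contains $|h|$ zeros. It remains to show that $Q_{h,\ell}$ is a nonnegative combination of the $P_{h'}$ whenever $(h,\ell)$ is admissible.

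**Step 3: the exchange.** Use downward induction on $|h|$. For fixed $h$, use induction on the number of indices with $\ell_i>\ell_i^h$. If there are none, then $Q_{h,\ell}=P_h$.

Otherwise choose such an index $i$, and put $\tau=T(h)\ge0$. Comparing the constant and linear terms in $t_k$ verifies that
$$1+\ell_it_k=\frac{1+\ell_i\tau}{1+\ell^h_i\tau}\,(1+\ell_i^ht_k)+\frac{\ell_i-\ell_i^h}{1+\ell_i^h\tau}\,(t_k-\tau). \tag{4}$$
Both coefficients are positive and independent of $k$. Substitute (4) into $Q_{h,\ell}$. The first term replaces $\ell_i$ by $\ell_i^h$. This preserves admissibility, so that term is covered by the inner induction.

For the second term, use Newton's forward difference formula for $T$ at $h$, together with the identity $\binom ch\binom{c-h}\delta=\binom{h+\delta}h\binom c{h+\delta}$. They give
$$\binom{c(k)}h(t_k-\tau)=\sum_{\substack{\delta\ge0,\ \delta\neq0\\ h+\delta\le c(K)}}\Delta^\delta T(h)\binom{h+\delta}h\binom{c(k)}{h+\delta}. \tag{5}$$
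Indeed, if $c(k)\ge h$, then $k\ge2$ and $t_k=T(c(k))$. Otherwise both sides vanish.

By (H) and (5), the second term is a nonnegative combination, possibly empty, of the vectors $Q_{h+\delta,\ell'}$, where
$$\ell'=(0,\ell_1,\dots,\ell_{i-1},\ell_{i+1},\dots,\ell_n).$$

We check that each pair $(h+\delta,\ell')$ with a nonzero coefficient is admissible. The multiset $\mathcal S_{h+\delta}$ contains $\mathcal S_h$ and at least one further zero. Hence $\ell_1^{h+\delta}=0=\ell'_1$, and for $j\ge2$,
$$\ell_j^{h+\delta}\le\ell^h_{j-1}\le\min(\ell_{j-1},\ell_j)\le\ell'_j.$$
If $K\le n$, then $|h+\delta|\le K\le n$. If $K>n$, then $T$ is affine, so only $|\delta|=1$ occurs. The deleted entry $\ell_i$ was positive, so $\ell'$ has at least $|h|+1=|h+\delta|$ zeros. In particular $|h+\delta|\le n$ in this case too.

The pair is therefore admissible, and the outer induction applies. ∎

## 5. Proof of Theorem 2

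With one class,
$$P_h(k)=\binom kh\prod_{i=0}^{n-1}\Big(1+\frac{\lfloor i/h\rfloor}{\alpha_k}\Big).$$
So (2) reads $f_k=\sum_h\alpha^{-n}w_h\beta_{kh}$, and $g_h=\alpha^{-n}w_h$. For $K\le n$ the vectors $P_1,\dots,P_K$ form a triangular basis of $\mathbb R^K$. By Proposition 5, (P) says exactly that this basis generates $\mathcal C$.

**(a)** Since $\Delta^jt_k=\sum_i\binom{k-2}i\Delta^{j+i}t_2$, the stated conditions give (H) with $T(h)=t_h$. Theorem 1 then gives (P).

For the converse we may assume $K\ge3$. Put $\varepsilon=1/\alpha$, and let $\Pi$ have block sizes $n-1$ and $1$. As $\varepsilon\to0$,
$$Q_\Pi(k)=\binom k2\big(1+\varepsilon\sigma t_k+O(\varepsilon^2)\big),\qquad P_2(k)=\binom k2\big(1+\varepsilon\sigma't_k+O(\varepsilon^2)\big),$$
where $\sigma=\binom{n-1}2$ and $\sigma'=\sum_{i<n}\lfloor i/2\rfloor$. Since $n\ge4$, we have $\sigma>\sigma'$.

By (P), $Q_\Pi$ has nonnegative coordinates in the basis $(P_h)$. The first two are $0$ and $Q_\Pi(2)/P_2(2)$. Therefore
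$$\frac1{\varepsilon(\sigma-\sigma')}\Big(Q_\Pi-\frac{Q_\Pi(2)}{P_2(2)}P_2\Big)$$
also has nonnegative coordinates. As $\varepsilon\to0$, the basis tends to the basis of functions $\binom kh$, and this vector tends to
$$\binom k2(t_k-t_2)=\sum_{j=1}^{K-2}\Delta^jt_2\binom{j+2}2\binom k{j+2}.$$
Coordinates depend continuously on the vector and the basis, so every $\Delta^jt_2$ in this sum is nonnegative.

**(b)** Let $n_1,\dots,n_h$ be the balanced block sizes. For fixed $h\le k$, as $n\to\infty$,
$$P_h(k)=\binom kh\alpha_k^{-n}\prod_{j=1}^h\frac{\Gamma(n_j+\alpha_k)}{\Gamma(\alpha_k)}\sim\binom kh\frac{\alpha_k^{-n}(n/h)^{h\alpha_k}}{\Gamma(\alpha_k)^h}\prod_{j=1}^h\Gamma(n_j). \tag{6}$$
Hence, for $k>h$, we have $P_h(k)/P_{h+1}(k)\sim C_{n,h}C'_{h,k}\,n^{-\alpha_k}$, where the positive constants depend only on their subscripts. For large $n$ this ratio is therefore increasing on $h+1\le k\le K$, for every $2\le h<K$.

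We claim that, for $h\ge2$, the vector $P_h\psi$ is a nonnegative combination of $P_h,\dots,P_K$ whenever $\psi$ is nonnegative and nondecreasing on $\{h,\dots,K\}$. This is clear for $h=K$. For smaller $h$, write
$$P_h\psi=\psi(h)P_h+P_{h+1}\tilde\psi,\qquad \tilde\psi=(\psi-\psi(h))\,\frac{P_h}{P_{h+1}}\quad\text{on }\{h+1,\dots,K\}.$$
The function $\tilde\psi$ is nonnegative and nondecreasing, so the claim follows by downward induction.

If $\Pi$ has $h\ge2$ blocks, then $Q_\Pi=P_h\psi$ with
$$\psi(k)=\prod_i\frac{1+\ell_i(\Pi)t_k}{1+\ell_i^ht_k}.$$
This is nondecreasing, because $t_k$ increases and $\ell_i(\Pi)\ge\ell_i^h$. If $\Pi$ has one block, then $Q_\Pi=P_1$. So the $P_h$ generate $\mathcal C$.

**(c)** Apply Theorem 1 for each $K\ge n$. The coefficients are determined by $f_1,\dots,f_n$, so they do not depend on $K$. This gives the representation for all $k$, with every $g_h>0$. Consequently
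$$\pi(k\mid x)=\frac{\sum_hg_h\,\pi(k)\beta_{kh}}{\sum_hg_h\sum_j\pi(j)\beta_{jh}}.$$
As in Nobile's Proposition 4.1, this ratio of sums is at most the largest termwise ratio, which is the right side of (3).

For sharpness, apply Lemma 6 to a balanced partition $\Pi$ with $h$ blocks. There are finitely many partitions, so $\pi(k\mid x)$ tends to the prior conditional probability of $k$ given $\Pi$. This is the $h$th ratio in (3). ∎

## 6. Proof of Theorem 3

Here $\mathcal C$ is generated by the vectors $v_h(k)=\binom{c(k)}h$ with $h\in\mathcal H$. For $F=v_h$, Pascal's rule gives
$$G_m(i)=\binom i{h_m-1}\prod_{m'\ne m}\binom{\nu_{m'm}(i)}{h_{m'}}, \tag{7}$$
which is read as zero if $h_m=0$.

**(a)** Every factor in (7) is nonnegative and nondecreasing in $i$. The pattern $e_m$ contributes the constant 1, and the pattern $2e_m$ contributes $i$. All coefficients in (1) are positive, so the strict inequalities follow.

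**(b)** For $r=r_{m,j}$ put $u_r=v_{(j+1)e_m}$. The condition on $n$ ensures that $u_r\in\mathcal C$. Since $u_r(k)=0$ for $k<r$ and $u_r(r)=1$, these $K$ vectors form a basis. By (7), the coordinate of a vector $F$ along $u_{r_{m,j}}$ is $\Delta^jG_m(0)$.

We show that each $u_r$ spans an extreme ray of $\mathcal C$. Suppose $u_r=\sum w_hv_h$, where only terms with $w_h>0$ are listed. Each listed $v_h$ vanishes for $k<r$. If $v_h(r)>0$, then $h\le c(r)$ but $h\not\le c(r-1)$, which forces $h_m=j+1$. In that case $v_h$ is $u_r$ times a nondecreasing function.

Thus every listed term satisfies $v_h\ge v_h(r)u_r$ pointwise; this is trivial when $v_h(r)=0$. Since $\sum w_hv_h(r)=1$, summing shows that equality holds in every term. So the ray is extreme.

The cone $\mathcal C$ is full-dimensional and contains no line. It can therefore be defined by $K$ inequalities exactly when it has $K$ extreme rays. By the above, this happens exactly when the $u_r$ generate it, that is, when every function (7) has nonnegative forward differences at 0.

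Taking $h=e_m+e_{m'}$ in (7) gives $G_m=\nu_{m'm}$. So regularity is necessary.

Conversely, assume regularity. Then $\nu_{m'm}(i)=\sum_lb_{m',l}\binom il$ with nonnegative integers $b_{m',l}$. Attach $b_{m',|S|}$ objects of type $m'$ to each subset $S$ of $\{1,\dots,i\}$. Expression (7) counts the ways to choose an $(h_m-1)$-subset of $\{1,\dots,i\}$ together with $h_{m'}$ distinct objects of each type $m'\ne m$.

Classify these choices by the union of all the subsets involved. The number of choices with a given union depends only on the size of that union. So (7) is a nonnegative combination of the functions $\binom il$, as required. The description of the attainable set now follows from Proposition 5.

**Construction for (c) and (d).** Let $M\ge d\ge2$. A *round* lists the $M$ classes once each. For each ordered pair $(m,m')$ of distinct classes, take $d+1$ rounds ending in $m',m$. Concatenate all $J=(d+1)M(M-1)$ rounds, so that $K=JM$. Write $\mathbf 1=(1,\dots,1)$, and let $n\ge d$.

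First we isolate the patterns with $|h|\le d$. At the end of round $j$,
$$v_h(jM)=\prod_m\binom j{h_m}=\sum_lN_{h,l}\binom jl,$$
where $N_{h,l}$ counts the tuples of sets of sizes $h_1,\dots,h_M$ with union $\{1,\dots,l\}$. Thus $N_{h,l}>0$ exactly when $\max_mh_m\le l\le|h|$. Define the linear functional
$$\Phi(F)=\sum_{l=d+1}^J\sum_{j=0}^l(-1)^{l-j}\binom ljF_{jM}.$$
Then $\Phi(v_h)=\sum_{l=d+1}^JN_{h,l}$. Since $\max_m h_m\le J$, this is 0 if $|h|\le d$ and at least 1 otherwise.

Next let $|h|\le d$. If round $j$ ends in $m',m$, the values of $v_h$ at $jM$, $jM-1$ and $jM-2$ are
$$\binom{j\mathbf 1}h,\qquad\binom{j\mathbf 1-e_m}h,\qquad\binom{j\mathbf 1-e_m-e_{m'}}h.$$
These are polynomials in $j$ of degree at most $d$, and each is observed at $d+1$ values of $j$. Lagrange interpolation expresses their values at $j=d$ as linear functionals of $v_h$, with coefficients independent of $h$.

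Since $\binom{d-1}{b}=\binom db(1-b/d)$, linear combinations of these give functionals $E_0$, $E_m$ and $E_{mm'}$ such that, for $|h|\le d$,
$$E_0(v_h)=\binom{d\mathbf 1}h>0,\qquad E_m(v_h)=h_mE_0(v_h),\qquad E_{mm'}(v_h)=h_mh_{m'}E_0(v_h).$$
These functionals and $\Phi$ have rational coefficients computable in time polynomial in $M$.

Finally, for $|h|\le d$,
$$\sum_{m<m'}h_mh_{m'}=\tfrac12\Big(|h|^2-\sum_m h_m^2\Big)\le\binom d2, \tag{8}$$
with equality exactly when $h$ is a zero-one vector with $d$ ones.

**(c)** Take $M=2d$. Then $K=4d^2(d+1)(2d-1)\le9d^4$. Intersect $\mathcal C$ with the hyperplanes
$$\Phi=0,\qquad E_0=1,\qquad\sum_{m<m'}E_{mm'}=\binom d2.$$
By (8), the result is the convex hull of the points $v_h/E_0(v_h)$ with $h\in\{0,1\}^{2d}$ and $|h|=d$. The first $d$ coordinates of such an $h$ are arbitrary. So the functionals $E_m$ and $E_{mm'}$ with $m,m'\le d$ map this set onto the correlation polytope
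$$\operatorname{conv}\{bb^\top:b\in\{0,1\}^d\}.$$

Kaibel and Weltge (2015) proved that any polyhedron having this polytope as an affine image has at least $1.5^d$ facets. We added only equations, so any linear description of $\mathcal C$ has at least that many inequalities.

**(d)** A pattern $h\in\mathcal H$ with $\sum_k y_kv_h(k)<0$ certifies that an inequality is invalid. So the problem is in coNP.

For hardness, take a graph on $\{1,\dots,M\}$ and an integer $2\le d\le M$. Use the construction above with $n=K$, and put
$$E=\Big(\binom d2-1\Big)E_0-\sum_{\{m,m'\}\text{ an edge}}E_{mm'}.$$
By (8), $E(v_h)\ge0$ for all $|h|\le d$ exactly when the graph has no clique of size $d$.

All entries of every $v_h$ lie in $[0,2^K]$. So $E+2^K\|E\|_1\Phi$ is nonnegative on every $v_h$ with $|h|>d$, and it equals $E$ on the others. It is therefore nonnegative on $\mathcal C$ exactly when there is no clique of size $d$. The clique problem is NP-complete (Karp 1972). ∎

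## 7. Proof of Theorem 4

**(a)** For the dynamic prior and fixed $j\ge h$, the gamma function estimate used in (6) gives
$$\frac{\beta_{jh}}{\beta_{hh}}\sim\binom jh\left(\frac{\Gamma(\alpha/h)}{\Gamma(\alpha/j)}\right)^h\Big(\frac nh\Big)^{-\alpha(j-h)/j}. \tag{9}$$
Hence the ratios in (3) with $h<k$ tend to zero.

Now take $h=k$. Each factor in the product defining $\beta_{jk}$ is nonincreasing in $j$, and the first $k$ factors are proportional to $1/j$. Since $\binom jk\le j^k$, it follows that $\beta_{jk}\le(k+2)^k\beta_{k+2,k}$ for $j\ge k+2$. By (9),
$$\sum_{j\ge k+2}\pi(j)\frac{\beta_{jk}}{\beta_{kk}}=O\big(n^{-2\alpha/(k+2)}\big)=o\big(n^{-\alpha/(k+1)}\big).$$
The term $j=k+1$, evaluated by (9), gives the stated asymptotic.

**(b)** Throughout, $C$ denotes constants independent of $n$. For $j\ge h$ define $\rho_{jh}$ by
$$\frac{\beta_{j+1,h}}{\beta_{jh}}=\frac{j+1}{j+1-h}\,\rho_{jh}.$$

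*Estimates for $\rho$.* The following estimates are uniform over $k/2\le j\le2k$ and $h\le\min(j,k,n)$. In the static case,
$$\rho_{jh}=\frac{\Gamma(j\alpha+\alpha)\,\Gamma(j\alpha+n)}{\Gamma(j\alpha)\,\Gamma(j\alpha+\alpha+n)}\sim\Big(\frac{j\alpha}{j\alpha+n}\Big)^\alpha. \tag{10}$$
In the dynamic case,
$$\rho_{jh}=\Big(\frac j{j+1}\Big)^h\prod_{i=h}^{n-1}\Big(1-\frac{\alpha}{j(j+1)(\lfloor i/h\rfloor+\alpha/j)}\Big).$$
Over this range of $i$, we have $\sum\lfloor i/h\rfloor^{-1}=h\log(n/h)+O(h)$ and $\sum\lfloor i/h\rfloor^{-2}=O(h)$. Put $\Lambda=\alpha(\log n)/k$. Taking logarithms gives
$$\log\rho_{jh}=-\frac hj-\Lambda\frac{hk}{j(j+1)}+O\Big(\frac{\log k}k\Big). \tag{11}$$
Note that $\log\mu_n=\log q-1+\log k-\Lambda$ in the dynamic case.

We need four facts, each valid for both priors.

*(i) If $h=k-O(1)$ and $j=k+O(1)$, then $qk\rho_{jh}\to\mu$.*

In the static case this follows from (10). In the dynamic case, (11) gives
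$$\log(k\rho_{jh})=(1+O(1/k))(\log k-\Lambda)-1+o(1),$$
which proves the claim for every $\mu\in[0,\infty]$.

*(ii) If $\mu>0$ and $j=k+O(1)$, then $\rho_{jh}/\rho_{kh}\to1$ uniformly in $h$.*

This follows from (10) and (11), since $\mu>0$ implies $\Lambda=O(\log k)$ in the dynamic case.

*(iii) If $\mu<\infty$ and $h=k-O(1)$, then $\beta_{h+s,h}/\beta_{hh}\le C^s(s!)^{-1/10}$ for $0\le s\le h$.*

It suffices to show that
$$\beta_{j+1,h}/\beta_{jh}\le C(j+1-h)^{-1/10}\qquad\text{for }h\le j<2h.$$
In the static case, $(j+1)\rho_{jh}=O(1)$ on this range, which is enough. In the dynamic case $\Lambda\ge\log k-O(1)$, so (11) gives $\rho_{jh}\le Ck^{-hk/(j(j+1))}$. If $j-h\le k^{9/10}$, this again gives $(j+1)\rho_{jh}=O(1)$. Otherwise use $hk/(j(j+1))\ge1/4$, which gives $\beta_{j+1,h}/\beta_{jh}=O(k^{3/4-9/10})$. This is enough because $j+1-h\le k$.

*(iv) For $j\ge2h$, we have $\beta_{jh}\le(2+1/\alpha)^h\beta_{2h,h}$.*

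Indeed, $\binom jh/\binom{2h}h\le(j/h)^h$. Each factor in the product defining $\beta_{jh}$ is nonincreasing in $j$. Each of the first $h$ factors is at most $(2+1/\alpha)h/j$ times its value at $2h$.

*The Poisson limit.* Write $z_j=\pi(j)\beta_{jh}$. Suppose $\mu<\infty$, which implies $k=o(n)$. Take $h=k-d$ with $d\ge0$ fixed. By (i),
$$z_{h+s}/z_h\to\mu^s/s!\qquad\text{for each fixed }s.$$
The ratios $\pi(j+1)/\pi(j)$ are bounded above and bounded away from zero. So (iii) gives the summable bound $z_{h+s}/z_h\le C^s(s!)^{-1/10}$ for $s\le h$. By (iii) and (iv),
$$\sum_{j>2h}\frac{z_j}{z_h}\le\frac{C^h(h!)^{-1/10}}{\pi(h)}\to0.$$
Dominated convergence now yields
$$\frac{z_k}{\sum_jz_j}\to\frac{e^{-\mu}\mu^d}{d!}. \tag{12}$$
Hence $\liminf U_{n,k}\ge\Psi(\mu)$. This settles the case $\mu=0$.

*The upper bound.* Let $\mu>0$, and let $h=h_n$ attain the maximum in (3). After passing to a subsequence, $k-h$ is either constant or tends to infinity.

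Suppose $k-h$ is constant. If $\mu<\infty$, then (12) shows that the limit of $U_{n,k}$ is at most $\Psi(\mu)$. If $\mu=\infty$, then (i) gives $z_{k+1}/z_k\to\infty$, so $U_{n,k}\to0$.

Suppose instead that $k-h\to\infty$, and put $r_n=z_{k+1}/z_k$. Fix a positive integer $I$. By (ii), $z_{j+1}/z_j\sim r_n$ for $|j-k|\le I$. Since $r^i+r^{-i}\ge2$ for all $r>0$,
$$\frac1{U_{n,k}}\ge\sum_{|i|\le I}\frac{z_{k+i}}{z_k}=(1+o(1))\sum_{|i|\le I}r_n^i\ge(1+o(1))(2I+1).$$
As $I$ is arbitrary, $U_{n,k}\to0$.

Thus $\limsup U_{n,k}\le\Psi(\mu)$ in all cases. ∎
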